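\documentclass[letterpaper,10pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[left=1.2in,top=1in,right=1.2in,bottom=1in,letterpaper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dvol}{d\mathrm{vol}}

\begin{document}

\title{The Infinitesimal Generators of Horizontal Diffusion Maps:\\ A Short Proof by Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Horizontal Diffusion Maps} (HDM), introduced by Gao, average a function on a fibre bundle by means of a kernel with two bandwidths, $\epsilon$ for the base and $\delta$ for the fibres. Gao's main theorem expands this averaging operator in terms of a horizontal and a vertical Laplacian, with remainder $O(\epsilon^2+\epsilon\delta+\delta^2)$. We give a short, self-contained proof. After one change of variables the normalized average is a smooth, even function of $(\sqrt\epsilon,\sqrt\delta)$. It therefore suffices to compute it up to a cubic error, and at that precision neither curvature nor the bias of the density estimate contributes. The argument allows discontinuous kernels, non-compact manifolds, and any ratio between the bandwidths. Gao's other two generator theorems follow in a few lines.
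\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Kernel methods in manifold learning owe their geometric meaning to a limit theorem: a suitably normalized average over a small neighborhood differs from the identity by a small multiple of a Laplacian. This is the basis of Diffusion Maps \cite{CL06} and of Vector Diffusion Maps \cite{SW12}. Horizontal Diffusion Maps \cite{Gao21} carry the idea to collections of objects, such as anatomical surfaces, that have an internal geometry and come with pairwise correspondences. The objects are modeled as the fibres of a bundle, and the correspondences as parallel transports. One step of the associated random walk transports a point to a nearby fibre and then perturbs it inside that fibre.

The main theorem of \cite{Gao21} identifies the infinitesimal generator of this walk. Its original proof passes through several expansions involving the curvatures of the base and of the fibres, although no curvature appears in the result. We give a proof in which these terms never arise. Below we review the earlier arguments and then explain what replaces them.

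\subsection{Related Work}
\label{sec:related-work}

The generator theorems are \cite[Theorems 2, 4 and 6]{Gao21}, in the numbering of the arXiv version; the case of tangent bundles appeared in \cite{Gao15}. The only earlier proof of the general two-bandwidth expansion that we know is that of \cite[Appendix C]{Gao21}, which follows the pattern of \cite{CL06,SW12} and has four stages. A kernel integral on one manifold is expanded using the Ricci term of the volume form. Three derivatives along a lifted geodesic are computed in a moving frame. The two results are applied in succession, with fibre moments that depend on the base point. Finally, the density estimate, the numerator and the denominator are each expanded to first order in $\epsilon$ and $\delta$, and the unwanted terms cancel in the quotient.

Shorter arguments exist for parts of the problem. Junn\'e, Redig and Versendaal \cite{JRV23} find the generator of lifted geodesic random walks on submersions with totally geodesic fibres. Their walks have no vertical step and no density normalization. The horizontal half of our Lemma~\ref{lem:chart}(iii) is their computation. Ting, Huang and Jordan \cite{THJ10} treat non-smooth kernels on a single manifold through the first two moments of a step, and use the fact that the weights are needed only up to a quadratic error. Step~2 of our proof rests on the same observation. The Taylor expansions in both papers serve to identify the limit, and stop short of the remainder $O(\epsilon^2)$.

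That symmetry removes the term of order $\epsilon^{3/2}$ was observed by Singer \cite{Sin06}, and Gao uses this on individual kernel integrals. Extending a spherical mean to a smooth even function of its radius is classical; see, e.g., \cite{Joh55}. Normal coordinates on the base and on the fibres are also used in \cite{Gao21}.

\subsection{Main Contribution}
\label{sec:main-contribution}

Our contribution is to apply parity once, to the \emph{fully normalized} operator and in both bandwidths together. Smoothness and evenness in $(s,t)=(\sqrt\epsilon,\sqrt\delta)$ survive integration against the kernel, powers, products and quotients. They can thus be established without computing any coefficient. With $h=\sqrt{s^2+t^2}$, they turn an error $O(h^3)$ into an error $O(h^4)$.

An error $O(h^3)$ is easy to reach. The operator preserves constants, so we may assume that the test function vanishes at the point under study. It is then $O(h)$ on the support of the kernel, and every $O(h^2)$ correction to the weights can be dropped. Curvature and the bias of the density estimate are corrections of exactly this kind. What is left is one second-order Taylor formula in Euclidean space. No curvature tensor, connection coefficient, iterated expansion or coefficient of the density bias is calculated, and no lemma of \cite{Gao21} is used.

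Section~\ref{sec:formulation} defines the operators, Section~\ref{sec:generators} states the theorems, and Section~\ref{sec:discussion} comments on the scope of the method. Appendix~\ref{sec:coordinates} contains the one geometric lemma, and Appendix~\ref{sec:proofs} the proofs of the theorems.

\section{Diffusion Operators on Fibre Bundles}
\label{sec:formulation}

This section recalls the setting of \cite{Gao21}, with weaker assumptions on the kernel and the density.

\subsection{Connections and Laplacians}

Let $\mathscr{E}=(E,M,F,\pi)$ be a smooth fibre bundle of manifolds without boundary, with $\dim M=d\geq1$ and $\dim F=n\geq1$. Let $V\!E=\ker d\pi$, and fix an Ehresmann connection, that is, a splitting $T\!E=H\!E\oplus V\!E$ for which paths in $M$ have horizontal lifts. The base $M$ and the fibres $F_x=\pi^{-1}(x)$ carry Riemannian metrics, the latter depending smoothly on $x$. We give $E$ the metric $g^M\oplus g^F$. Thus $H\!E\perp V\!E$, and $d\pi$ is an isometry on each horizontal space. For nearby $x,y\in M$, the \emph{parallel transport} $P_{yx}:F_x\to F_y$ is obtained by lifting the short geodesic from $x$ to $y$. It need not be an isometry.

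Write $\nabla^E$ for the Levi-Civita connection of $E$, and $\nabla^Hg,\nabla^Vg$ for the horizontal and vertical parts of the gradient of a function $g$. Let $Y_1,\dots,Y_{d+n}$ be an orthonormal basis of $T_eE$ whose first $d$ members are horizontal. The \emph{rough horizontal Laplacian} and the \emph{vertical Laplacian} are
\begin{equation}
\label{eq:laplacians}
\Delta_Hg(e)=\sum_{i=1}^{d}\langle\nabla^E_{Y_i}\nabla^Hg,Y_i\rangle,
\qquad
\Delta_E^Vg(e)=\sum_{i=1}^{d+n}\langle\nabla^E_{Y_i}\nabla^Vg,Y_i\rangle.
\end{equation}

\subsection{Horizontal and Coupled Diffusion Operators}

By a \emph{kernel} we mean a bounded non-negative Borel function on $[0,\infty)$ or $[0,\infty)^2$ that vanishes outside $[0,1]$ or $[0,1]^2$ and is not almost everywhere zero. Kernels vanish at infinite distances. By a \emph{density} we mean a smooth positive function. Fix $\alpha\in[0,1]$. Throughout, $e\in E$ and $x=\pi(e)$.

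Given a kernel $k$ of one variable and a density $p$ on $M$, put
\[
k_\epsilon(x,y)=k\!\left(\frac{d_M^2(x,y)}{\epsilon}\right),
\qquad
p_\epsilon(x)=\int_Mk_\epsilon(x,y)\,p(y)\,\dvol_M(y).
\]
The \emph{horizontal diffusion operator} is
\begin{equation}
\label{eq:horizontal}
H_\epsilon^{(\alpha)}f(e)=
\frac{\int_Mk_\epsilon(x,y)\,f(P_{yx}e)\,p_\epsilon^{-\alpha}(y)\,p(y)\,\dvol_M(y)}
{\int_Mk_\epsilon(x,y)\,p_\epsilon^{-\alpha}(y)\,p(y)\,\dvol_M(y)}.
\end{equation}

Given a kernel $K$ of two variables and a density $p$ on $E$, write $d\mu=\dvol_{F_y}(w)\,\dvol_M(y)$ and put, for $w\in F_y$,
\[
K_{\epsilon,\delta}(e,w)=K\!\left(\frac{d_M^2(x,y)}{\epsilon},\frac{d_{F_y}^2(P_{yx}e,w)}{\delta}\right),
\qquad
p_{\epsilon,\delta}(e)=\int_EK_{\epsilon,\delta}(e,w)\,p(w)\,d\mu(w).
\]
The \emph{coupled diffusion operator} is
\begin{equation}
\label{eq:coupled}
H_{\epsilon,\delta}^{(\alpha)}f(e)=
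\frac{\int_EK_{\epsilon,\delta}(e,w)\,f(w)\,p_{\epsilon,\delta}^{-\alpha}(w)\,p(w)\,d\mu(w)}
{\int_EK_{\epsilon,\delta}(e,w)\,p_{\epsilon,\delta}^{-\alpha}(w)\,p(w)\,d\mu(w)}.
\end{equation}
These are the operators of \cite{Gao21}; we have only canceled the common factors $p_\epsilon^{-\alpha}(x)$ and $p_{\epsilon,\delta}^{-\alpha}(e)$. On any compact set they are well defined once the bandwidths are small.

The constants in the theorems are the following positive moments, with $\xi\in\R^d$ and $\eta\in\R^n$:
\begin{align*}
(m_0',\,m_2')&=\int(1,\,\xi_1^2)\,k(|\xi|^2)\,d\xi,\\
(m_0,\,m_{21},\,m_{22})&=\iint(1,\,\xi_1^2,\,\eta_1^2)\,K(|\xi|^2,|\eta|^2)\,d\xi\,d\eta.
\end{align*}

\section{Infinitesimal Generators}
\label{sec:generators}

We begin with the operator that has no vertical step. All proofs are in Appendix~\ref{sec:proofs}.

\begin{theorem}[Horizontal Diffusion; cf.\ {\cite[Theorem 2]{Gao21}}]
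\label{thm:horizontal}
Let $f\in C^\infty(E)$ and $\bar p=p\circ\pi$. As $\epsilon\to0$, uniformly on compact subsets of $E$,
\[
H_\epsilon^{(\alpha)}f=f+\epsilon\,\frac{m_2'}{2m_0'}\,
\frac{\Delta_H(f\bar p^{1-\alpha})-f\Delta_H\bar p^{1-\alpha}}{\bar p^{1-\alpha}}+O(\epsilon^2).
\]
\end{theorem}

This will be a limiting case of the main theorem, which concerns the coupled operator.

\begin{theorem}[Coupled Diffusion; cf.\ {\cite[Theorem 4]{Gao21}}]
\label{thm:coupled}
Let $f\in C^\infty(E)$. As $(\epsilon,\delta)\to(0,0)$ in any manner, uniformly on compact subsets of $E$,
\begin{equation}
\label{eq:main}
\begin{aligned}
H_{\epsilon,\delta}^{(\alpha)}f=f
&+\epsilon\,\frac{m_{21}}{2m_0}\,\frac{\Delta_H(fp^{1-\alpha})-f\Delta_Hp^{1-\alpha}}{p^{1-\alpha}}\\
&+\delta\,\frac{m_{22}}{2m_0}\,\frac{\Delta_E^V(fp^{1-\alpha})-f\Delta_E^Vp^{1-\alpha}}{p^{1-\alpha}}
+O(\epsilon^2+\epsilon\delta+\delta^2).
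\end{aligned}
\end{equation}
\end{theorem}

Gao states \eqref{eq:main} for smooth $K$ and $\delta=O(\epsilon)$. Neither restriction is needed here. Dividing \eqref{eq:main} by $\epsilon$ gives the generator.

\begin{corollary}
If $\epsilon\to0$ and $\delta/\epsilon\to\beta<\infty$, then
\[
\frac{H_{\epsilon,\delta}^{(\alpha)}f-f}{\epsilon}\longrightarrow
\frac{L_\beta(fp^{1-\alpha})-fL_\beta p^{1-\alpha}}{2p^{1-\alpha}},
\qquad
L_\beta=\frac{m_{21}}{m_0}\Delta_H+\beta\,\frac{m_{22}}{m_0}\Delta_E^V.
\]
\end{corollary}

A different regime arises when $\delta\to\infty$ with $\epsilon$ held fixed. Define the \emph{fibre averages}
\[
\langle g\rangle(x)=\int_{F_x}g\,\dvol_{F_x},
\qquad
\langle f\rangle_p=\frac{\langle fp\rangle}{\langle p\rangle}.
\]

\begin{theorem}[Infinite Vertical Bandwidth; cf.\ {\cite[Theorem 6]{Gao21}}]
\label{thm:infinite}
Suppose that $F$ is compact and connected, that $K$ is continuous on $[0,\infty)^2$, and that $k:=K(\cdot,0)\not\equiv0$. For $f\in C^\infty(E)$, as $\epsilon\to0$,
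\[
\lim_{\gamma\to\infty}H_{\epsilon,\gamma\epsilon}^{(\alpha)}f(e)
=\langle f\rangle_p(x)+\epsilon\,\frac{m_2'}{2m_0'}\,
\frac{\left[\Delta_M\!\left(\langle f\rangle_p\langle p\rangle^{1-\alpha}\right)
-\langle f\rangle_p\Delta_M\langle p\rangle^{1-\alpha}\right](x)}{\langle p\rangle^{1-\alpha}(x)}
+O(\epsilon^2).
\]
\end{theorem}

\begin{remark}
The hypotheses on $F$ and $k$ are implicit in \cite{Gao21}. The averages exist for every smooth $f$ only if $F$ is compact, the fibre distances are finite only if $F$ is connected, and $m_0'>0$ requires $k\not\equiv0$.
\end{remark}

\section{Discussion and Future Work}
\label{sec:discussion}

The proof of Theorem~\ref{thm:coupled} shows that $H_{s^2,t^2}^{(\alpha)}f$ extends smoothly across $s=0$ and $t=0$, and is even in each variable. By Taylor's theorem, $H_{\epsilon,\delta}^{(\alpha)}f$ therefore has an asymptotic expansion to all orders in integer powers of $\epsilon$ and $\delta$. The proof also explains why the mean curvature of the fibres is absent from \eqref{eq:main}. The vertical step is taken in orthonormal coordinates on the fibre of arrival, so the distortion of volume by $P_{yx}$ never enters. Two questions lie outside this paper.

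\begin{enumerate}[1)]
\item \emph{Finite Sampling.} We have treated the integral operators only. The sampling theorems for unit tangent bundles in \cite[Section 5]{Gao21} also involve Euclidean distances and concentration estimates, and we have not reproved them.
\item \emph{Boundaries.} Near a boundary the reflection symmetry is lost and odd powers of the bandwidths can appear. It would be interesting to have an equally short treatment of that case.
\end{enumerate}

\appendix

\section{Coordinates Adapted to the Kernel}
\label{sec:coordinates}

We use two standard facts.
\begin{enumerate}[(a)]
\item If the exponential map at a point of a Riemannian manifold is a diffeomorphism on the ball $\{|\zeta|<r\}$, then its image is the metric ball of radius $r$, and $\exp\zeta$ is at distance $|\zeta|$ from the center. In these normal coordinates the metric is $\delta_{ij}+O(|\zeta|^2)$, so the Jacobian of $\exp$ is $1+O(|\zeta|^2)$ \cite[Chapters 5 and 6]{Lee18}.
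\item Horizontal lifts of geodesics are geodesics of $E$ \cite{Her60}. Indeed, $\pi$ does not increase lengths and preserves those of horizontal curves, so the lift of a minimizing segment is minimizing.
\end{enumerate}

Fix $e_0\in E$. Use smooth orthonormal frames near $\pi(e_0)$ and $e_0$ to identify tangent spaces of $M$ with $\R^d$ and vertical spaces with $\R^n$. For $e$ near $e_0$ and small $z=(\xi,\eta)\in\R^d\times\R^n$, define
\[
y=\exp_x^M\xi,\qquad e'=P_{yx}e,\qquad \Phi_e(z)=\exp_{e'}^{F_y}\eta.
\]
Let $J_e(z)$ be the product of the Jacobians of $\exp_x^M$ at $\xi$ and of $\exp_{e'}^{F_y}$ at $\eta$. Solutions of ordinary differential equations depend smoothly on their data, so $\Phi$ and $J$ are smooth in $(e,z)$. By the inverse function theorem with parameters, there are an open neighborhood $U$ of $e_0$ and an $r>0$ such that, for $e\in U$ and $|\xi|<r$, both exponential maps are diffeomorphisms on balls of radius $r$. In particular $J>0$ there.

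\begin{lemma}
\label{lem:chart}
Let $e\in U$ and let $g$ be smooth.
\begin{enumerate}[(i)]
\item For $0<\epsilon,\delta<r^2$,
\[
\int_EK_{\epsilon,\delta}(e,w)\,g(w)\,d\mu(w)
=\int K\!\left(\frac{|\xi|^2}{\epsilon},\frac{|\eta|^2}{\delta}\right)g(\Phi_e(z))\,J_e(z)\,dz.
\]
\item $\Phi_e(0)=e$ and $J_e(z)=1+O(|z|^2)$.
\item $\sum_{i=1}^d\partial_{\xi_i}^2(g\circ\Phi_e)(0)=\Delta_Hg(e)$ and $\sum_{j=1}^n\partial_{\eta_j}^2(g\circ\Phi_e)(0)=\Delta_E^Vg(e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), substitute $w=\exp_{e'}^{F_y}\eta$ in the fibre integral, then $y=\exp_x^M\xi$ in the base integral, and use (a). Part (ii) also follows from (a); the bound for the fibre Jacobian is locally uniform in $e'$ by smoothness.

For (iii), let $c_1,\dots,c_{d+n}$ be the images of the coordinate axes under $\Phi_e$. Their initial velocities form a basis as in \eqref{eq:laplacians}. For $i\leq d$, the curve $c_i$ is a horizontal geodesic of $E$ by (b). For $i>d$, it is a geodesic of $F_x$, so its acceleration in $E$ is normal to $F_x$. Hence
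\[
\frac{d}{d\tau}\langle W,c_i'(\tau)\rangle=\langle\nabla^E_{c_i'}W,c_i'\rangle
\]
holds for every vector field $W$ if $i\leq d$, and for every vertical $W$ if $i>d$. For $W=\nabla^Hg$ and $i\leq d$, the left side is $(g\circ c_i)''$. For $W=\nabla^Vg$, it is $0$ if $i\leq d$ and $(g\circ c_i)''$ if $i>d$. Summing over $i$ at $\tau=0$ gives the two identities.
\end{proof}

\section{Proofs of Theorem~\ref{thm:horizontal}, Theorem~\ref{thm:coupled}, and Theorem~\ref{thm:infinite}}
\label{sec:proofs}

We prove the main theorem first and deduce the other two.

\begin{proof}[Proof of Theorem~\ref{thm:coupled}]
It suffices to work near a fixed $e_0$. Let $(A,B)\in\R^d\times\R^n$ be a random vector with density $K(|\xi|^2,|\eta|^2)/m_0$. For small real $s,t$, put $Z=(sA,tB)$ and $h=\sqrt{s^2+t^2}$, so that $|Z|\leq h$. Define
\[
T_{s,t}g(e)=\Ex\bigl[g(\Phi_e(Z))\,J_e(Z)\bigr],
\qquad
q_{s,t}=p\,(T_{s,t}p)^{-\alpha},
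\qquad
u(s,t,e)=\frac{T_{s,t}(fq_{s,t})(e)}{T_{s,t}q_{s,t}(e)}.
\]
The first two are defined on $U$. The third is defined for $(s,t,e)$ near $(0,0,e_0)$, since then $\Phi_e(Z)\in U$. When $(s,t)=(\sqrt\epsilon,\sqrt\delta)$, the integral in Lemma~\ref{lem:chart}(i) equals $m_0s^dt^n\,T_{s,t}g(e)$. The constant factors cancel in \eqref{eq:coupled}, and so
\[
H_{\epsilon,\delta}^{(\alpha)}f(e)=u(\sqrt\epsilon,\sqrt\delta,e).
\]

\emph{Step 1: $u$ is smooth and even.}
The law of $(A,B)$ is fixed and compactly supported, so we may differentiate under the expectation. Thus the positive function $T_{s,t}p$ is smooth in $(s,t,e)$, hence so is $q_{s,t}$, and hence so is $u$. The law is invariant under $A\mapsto-A$ and under $B\mapsto-B$, so all three functions are even in $s$ and in $t$. As $q_{0,0}=p^{1-\alpha}$, it follows that
\begin{equation}
\label{eq:q}
q_{s,t}=p^{1-\alpha}+O(h^2)\qquad\text{uniformly near }e_0.
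\end{equation}

\emph{Step 2: the expansion holds up to $O(h^3)$.}
Fix $e$. The vector $Z$ has mean zero and diagonal covariance, with entries $s^2m_{21}/m_0$ and $t^2m_{22}/m_0$ in the two blocks. For smooth $g$, Taylor's formula for $g\circ\Phi_e$ and Lemma~\ref{lem:chart}(iii) therefore give
\begin{equation}
\label{eq:taylor}
\Ex\,g(\Phi_e(Z))=g(e)+\mathcal Lg(e)+O(h^3),
\qquad
\mathcal L:=s^2\frac{m_{21}}{2m_0}\Delta_H+t^2\frac{m_{22}}{2m_0}\Delta_E^V.
\end{equation}
Let $f_0=f-f(e)$. By \eqref{eq:q} and Lemma~\ref{lem:chart}(ii),
\[
f_0(\Phi_e(Z))=O(h),
\qquad
q_{s,t}(\Phi_e(Z))\,J_e(Z)=p^{1-\alpha}(\Phi_e(Z))+O(h^2),
\]
with deterministic bounds. Multiply these, take expectations, and apply \eqref{eq:taylor} to $g=f_0p^{1-\alpha}$, which vanishes at $e$. Since $\mathcal Lg(e)=O(h^2)$, we obtain
\begin{align*}
u(s,t,e)-f(e)
&=\frac{T_{s,t}(f_0q_{s,t})(e)}{T_{s,t}q_{s,t}(e)}
=\frac{\mathcal L(f_0p^{1-\alpha})(e)+O(h^3)}{p^{1-\alpha}(e)+O(h)}\\
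&=\frac{\mathcal L(fp^{1-\alpha})-f\mathcal Lp^{1-\alpha}}{p^{1-\alpha}}(e)+O(h^3).
\end{align*}

\emph{Step 3: parity improves the error.}
The remainder
\[
R(s,t,e)=u(s,t,e)-f(e)-\frac{\mathcal L(fp^{1-\alpha})-f\mathcal Lp^{1-\alpha}}{p^{1-\alpha}}(e)
\]
is smooth in $(s,t,e)$ and even in $s$ and $t$, by Step~1. For each $e$, its $(s,t)$-derivatives of order at most two vanish at $(0,0)$ by Step~2, and those of order three vanish by evenness. Taylor's theorem now gives
\begin{equation}
\label{eq:remainder}
R(s,t,e)=O(h^4)\qquad\text{uniformly for $e$ near }e_0.
\end{equation}
As $h^4=(\epsilon+\delta)^2$, this is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horizontal}]
In the preceding proof take the kernel $K(a,b)=k(a)\mathbf 1_{[0,1]}(b)$, the density $\bar p$, and $(s,t)=(\sqrt\epsilon,0)$. Then $A$ has density $k(|\xi|^2)/m_0'$, and $m_{21}/m_0=m_2'/m_0'$. Also $\Phi_e(\xi,0)=P_{yx}e$, and $J_e(\xi,0)$ is the Jacobian of $\exp_x^M$. Hence
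\[
m_0's^d\,T_{s,0}g(e)=\int_Mk_\epsilon(x,y)\,g(P_{yx}e)\,\dvol_M(y).
\]
In particular $m_0's^d\,T_{s,0}\bar p=p_\epsilon\circ\pi$, so $u(s,0,e)$ is the quotient \eqref{eq:horizontal}. The theorem is \eqref{eq:remainder} at $t=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $C$ be a compact neighborhood of $x$. Fix $\epsilon$ so small that the closed $\sqrt\epsilon$-balls about points of $C$ are normal balls inside one compact set, and that the ball about $x$ lies in $C$. The fibres over a compact set have bounded diameter and volume. As $\delta\to\infty$, uniform continuity of $K$ therefore gives
\[
K_{\epsilon,\delta}(w,w')\to k_\epsilon(\pi(w),\pi(w')),
\qquad
p_{\epsilon,\delta}(w)\to\langle p\rangle_\epsilon(\pi(w))>0,
\]
uniformly in $w\in\pi^{-1}(C)$ and in $w'$. We may thus pass to the limit in \eqref{eq:coupled}. Integrating over the fibres first, we find
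\[
\lim_{\delta\to\infty}H_{\epsilon,\delta}^{(\alpha)}f(e)
=H_\epsilon^{(\alpha)}\bigl(\langle f\rangle_p\circ\pi\bigr)(e),
\]
where the right side is formed with the kernel $k$ and the density $\langle p\rangle$. Now apply Theorem~\ref{thm:horizontal} and the identity $\Delta_H(\varphi\circ\pi)=(\Delta_M\varphi)\circ\pi$ for $\varphi\in C^\infty(M)$. This identity follows from Lemma~\ref{lem:chart}(iii), because $\pi(\Phi_e(\xi,0))=\exp_x^M\xi$.
\end{proof}

\begin{thebibliography}{Gao21}

\bibitem[CL06]{CL06}
R.~R. Coifman and S.~Lafon.
Diffusion maps.
\emph{Appl. Comput. Harmon. Anal.}, 21(1):5--30, 2006.

\bibitem[Gao15]{Gao15}
T.~Gao.
Hypoelliptic diffusion maps I: Tangent bundles.
arXiv:1503.05459, 2015.

\bibitem[Gao21]{Gao21}
T.~Gao.
The diffusion geometry of fibre bundles: Horizontal diffusion maps.
\emph{Appl. Comput. Harmon. Anal.}, 50:147--215, 2021. arXiv:1602.02330.

\bibitem[Her60]{Her60}
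R.~Hermann.
A sufficient condition that a mapping of Riemannian manifolds be a fibre bundle.
\emph{Proc. Amer. Math. Soc.}, 11:236--242, 1960.

\bibitem[Joh55]{Joh55}
F.~John.
\emph{Plane Waves and Spherical Means Applied to Partial Differential Equations}.
Interscience, 1955.

\bibitem[JRV23]{JRV23}
J.~Junn\'e, F.~Redig, and R.~Versendaal.
Invariance principle for lifts of geodesic random walks.
arXiv:2307.02160, 2023.

\bibitem[Lee18]{Lee18}
J.~M. Lee.
\emph{Introduction to Riemannian Manifolds}.
Springer, second edition, 2018.

\bibitem[Sin06]{Sin06}
A.~Singer.
From graph to manifold Laplacian: The convergence rate.
\emph{Appl. Comput. Harmon. Anal.}, 21(1):128--134, 2006.

\bibitem[SW12]{SW12}
A.~Singer and H.-T. Wu.
Vector diffusion maps and the connection Laplacian.
\emph{Comm. Pure Appl. Math.}, 65(8):1067--1144, 2012.

\bibitem[THJ10]{THJ10}
D.~Ting, L.~Huang, and M.~I. Jordan.
An analysis of the convergence of graph Laplacians.
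In \emph{Proceedings of ICML}, 2010. arXiv:1101.5435.

\end{thebibliography}

\end{document}
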